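\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textit{Proof.} }
\newcommand{\ed}{\hfill$\Box$\medskip}

\begin{document}

\title{An elementary proof of ampleness on the blow up of $\PP^n$ at points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of a theorem of F.~Angelini \cite{An} on ample
divisors on the blow up of $\PP^2$ and $\PP^3$ at general points. Besides
Nakai's criterion and the openness of ampleness, the proof needs only the
formula for the sum of the roots of a polynomial. The argument is the same in
every dimension, so we state the result for all $n$. We work over the complex
numbers.

\stm{Theorem.} Let $n\geq2$ and $d\geq3$. Let $\pi:X\to\PP^n$ be the blow up
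at $k$ general points $p_1,\dots,p_k$, let $E_1,\dots,E_k$ be the exceptional
divisors, and put $H=\pi^*\OO_{\PP^n}(1)$. Then
$$L=dH-\sum_{i=1}^k E_i$$
is ample exactly when $L^n=d^n-k$ is positive.

\stm{Remark 1.1.} The theorem of \cite{An} consists of the cases $n=2$,
$d\geq3$ and $n=3$, $d\geq5$; the bound $d\geq3$ is conjectured there. This
bound is sharp for every $n$: if $d=2$ and $k\geq2$, then $L$ has degree zero
on the strict transform of the line through $p_1$ and $p_2$. An extension to
all dimensions was published by Ballico \cite{Ba}, and we make no claim of
novelty for the statement. We have not had access to the text of \cite{Ba}, so
the comparison of methods below does not cover it.

\medskip
The case $n=2$ is due to Xu \cite{Xu} and K\"uchle \cite{Ku}, who deduce it
from a deformation-theoretic bound on the self-intersection of singular curves
that move in a family (see also \cite{EL}). Angelini specializes the points
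into the base locus of $n$ general forms of degree $d$. He then has to show
that every fibre of the resulting map to $\PP^{n-1}$ is irreducible, and for
$n=3$ this rests on the explicit Noether--Lefschetz theorem \cite{Gr}. Another
route is provided by the recent theorems of OpenAI on maximal Seshadri
constants \cite{O1,O2}. In the effective form of Laface and Ugaglia
\cite[Theorem 1]{LU}, the Seshadri constant of $\OO_{\PP^n}(1)$ at $r>3^n$ very
general points is $r^{-1/n}$. Taking $r=d^n-1$ gives the Theorem for $d\geq4$.
That result is much deeper, and is proved by flag valuations, a sequence of
degenerations and jet interpolation.

We use none of these tools. Instead we check directly that $L$ is ample for
the points
$$p_i=(1:i:i^d:i^{d^2}:\dots:i^{d^{n-1}}),\qquad i=1,\dots,k,\quad k<d^n.$$
They lie on an irreducible curve $C$ of degree $d^{n-1}$, cut out by $n-1$
cones over the plane curve $y=x^d$. On the strict transform of $C$ the degree
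of $L$ is $d^n-k$. The only other thing to prove is that no curve meets one of
the cones just at points $p_i$. If one did, a nonempty sum of positive numbers
would be zero.

Several ideas here come from earlier work. The general scheme, which is to
specialize the points and verify Nakai's criterion by cutting down the
dimension, is that of \cite{An}. Placing the points on a plane curve of degree
$d$ so that they cannot support its intersection with another curve is Nagata's
method for $d^2$ points \cite{Na}. For $d=3$ the relation behind Lemma 2.1 is
the classical group law of the cuspidal cubic, which Steinberg \cite{St} used
to make Nagata's example explicit. Finally, Hanumanthu
\cite[Theorem 2.1]{Ha} shows that $L$ is ample for any $k$ smooth points of an
irreducible plane curve of degree $e$, provided that $d>e$ and $de>k$. For
$n=2$ we are in the borderline case $d=e$, where the choice of points matters.
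What we add is the chain of cones, which makes one computation in the plane
suffice in every dimension.

\section{Preliminaries and lemmas}

Fix $n\geq2$ and $d\geq3$. Curves and subvarieties are closed, reduced and
irreducible. In $\PP^2$, with coordinates $(u:v:w)$, let $Q$ be the curve
$v^d=u^{d-1}w$. It consists of the point $(0:0:1)$ and the points $(1:t:t^d)$,
$t\in\mathbb{C}$. Call a point of $Q$ \emph{positive} if it is $(1:t:t^d)$ with
$t$ a positive real number.

\stm{Lemma 2.1.} Every curve in $\PP^2$ contains a point of $Q$ which is not
positive.

\pf Let the curve be $G(u,v,w)=0$, of degree $e\geq1$. If it contains
$(0:0:1)$ we are done. Otherwise $w^e$ occurs in $G$, and we may take its
coefficient to be $1$. Substitute $(u,v,w)=(1,t,t^d)$. Any other monomial
$u^av^bw^c$ of $G$ has $c\leq e-1$, and becomes a power of $t$ with exponent
$$b+dc\ \leq\ e+(d-1)c\ \leq\ de-(d-1)\ \leq\ de-2 .$$
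So $G(1,t,t^d)$ is monic of degree $de$ and has no term in $t^{de-1}$. Its
roots, counted with multiplicity, add up to zero. Hence one of them is not a
positive real number. \ed

In $\PP^n$, with coordinates $(x_0:\dots:x_n)$, consider the hypersurfaces of
degree $d$
$$S_j=\{x_j^d=x_0^{d-1}x_{j+1}\},\qquad j=1,\dots,n-1 .$$
Their common points with $x_0\neq0$ are the points
$$\varphi(t)=(1:t:t^d:\dots:t^{d^{n-1}}),\qquad t\in\mathbb{C}.$$
When $x_0=0$ the equations give $x_1=\dots=x_{n-1}=0$, which leaves only
$\varphi(\infty)=(0:\dots:0:1)$. Thus, as sets,
\begin{equation}\tag{2.1}
S_1\cap\dots\cap S_{n-1}=C,\qquad\text{where } C=\varphi(\PP^1).
\end{equation}
The curve $C$ is irreducible. Its affine part is a graph over the coordinate
$x_1/x_0=t$, and so is smooth. Its degree is $d^{n-1}$, because a general
linear form restricts to a polynomial of that degree in $t$.

\stm{Lemma 2.2.} Let $V\subseteq\PP^n$ be a subvariety of positive dimension
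and let $1\leq j\leq n-1$. Then $V\cap S_j$ contains a point which is not of
the form $\varphi(t)$ with $t$ a positive real number.

\pf Replacing $V$ by a curve contained in it, we may assume that $V$ is a
curve. Let $\rho=(x_0:x_j:x_{j+1})$ be the linear projection to $\PP^2$. Its
centre (empty if $n=2$) lies in $S_j\cap\{x_0=0\}$, so we are done if $V$ meets
the centre. Otherwise $\rho$ is a morphism on $V$. It is not constant, since it
pulls $\OO_{\PP^2}(1)$ back to $\OO_V(1)$. So $\rho(V)$ is a plane curve, and
by Lemma 2.1 there is a point $q\in V$ such that $\rho(q)$ lies on $Q$ and is
not positive.

The condition $\rho(q)\in Q$ says that $q\in S_j$. For real $t>0$ the point
$\rho(\varphi(t))=(1:s:s^d)$, with $s=t^{d^{j-1}}$, is positive. Hence
$q\neq\varphi(t)$. \ed

We also use the following two standard facts, both of which are used in
\cite{An} as well.

\stm{Nakai's criterion} \cite[Theorem 1.2.23]{La}. A line bundle $L$ on a
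projective variety is ample if and only if $L^m\cdot Y>0$ for every subvariety
$Y$ of dimension $m\geq1$.

\stm{Openness of ampleness} \cite[Theorem 1.2.17]{La}. Let $\mathcal{X}\to T$
be a proper morphism of varieties and $\mathcal{L}$ a line bundle on
$\mathcal{X}$. The points of $T$ over which the restriction of $\mathcal{L}$ to
the fibre is ample form a Zariski open set.

\section{Proof of the Theorem}

If $L$ is ample, then $d^n-k=L^n>0$. Assume from now on that $k<d^n$.

Let $T\subseteq(\PP^n)^k$ be the irreducible variety of $k$-tuples of distinct
points. Blowing up $\PP^n\times T$ along its $k$ disjoint tautological sections
gives a smooth projective family over $T$. Its fibres are the blow ups $X$, and
it carries a line bundle that restricts to $L$ on each of them. By openness, it
is enough to find one $k$-tuple for which $L$ is ample. We take
$$p_i=\varphi(i),\qquad i=1,\dots,k .$$
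Each $S_j$ has degree $d$ and passes through all the $p_i$. So
$$D_j=\pi^*S_j-\sum_{i=1}^kE_i$$
is an effective divisor in $|L|$, and it agrees with $\pi^*S_j$ away from the
$E_i$.

We prove by induction on $m$ that $L^m\cdot Y>0$ for every subvariety
$Y\subseteq X$ of dimension $m$. For $m=0$ this number is $1$. For $m\geq1$
there are three cases.

\medskip\noindent
\textit{Case 1: $Y$ lies in some $E_i$.} The restriction of $L$ to
$E_i\cong\PP^{n-1}$ is $\OO(1)$, so $L^m\cdot Y=\deg Y>0$.

\medskip\noindent
\textit{Case 2: $Y$ is the strict transform of $C$.} Since $C$ has degree
$d^{n-1}$ and is smooth at each $p_i$, we have $L\cdot Y=d^n-k>0$.

\medskip\noindent
\textit{Case 3: $Y$ is any other subvariety.} Then $V=\pi(Y)$ has dimension $m$
and is not contained in $C$. By (2.1) there is a $j$ with
$V\not\subseteq S_j$, and so $Y\not\subseteq D_j$. By Lemma 2.2, $V$ meets
$S_j$ at a point other than $p_1,\dots,p_k$, and so $Y$ meets $D_j$. Therefore
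$D_j$ cuts out on $Y$ a nonzero effective cycle $\sum a_lY_l$, with $a_l>0$ and
$\dim Y_l=m-1$. By induction,
$$L^m\cdot Y=\sum_l a_l\,(L^{m-1}\cdot Y_l)>0 .$$

By Nakai's criterion, $L$ is ample. \ed

\begin{thebibliography}{MM}

\bibitem[An]{An} F.~Angelini, \emph{Ample divisors on the blow up of $\PP^3$ at
points}, arXiv:alg-geom/9607022 (1996).

\bibitem[Ba]{Ba} E.~Ballico, \emph{Ample divisors on the blow up of $\PP^n$ at
points}, Proc. Amer. Math. Soc. 127 (1999), 2527--2528.

\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, \emph{Seshadri constants on smooth
surfaces}, Ast\'erisque 218 (1993), 177--186.

\bibitem[Gr]{Gr} M.~Green, \emph{A new proof of the explicit Noether--Lefschetz
theorem}, J. Differential Geom. 27 (1988), 155--159.

\bibitem[Ha]{Ha} K.~Hanumanthu, \emph{Positivity of line bundles on special
blow ups of $\PP^2$}, arXiv:1608.05490 (2016).

\bibitem[Ku]{Ku} O.~K\"uchle, \emph{Ample line bundles on blown up surfaces},
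Math. Ann. 304 (1996), 151--155; arXiv:alg-geom/9410011.

\bibitem[LU]{LU} A.~Laface and L.~Ugaglia, \emph{Maximal multipoint Seshadri
constants and non-polyhedral nef cones}, arXiv:2612.07738 (2026).

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem[Na]{Na} M.~Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J.
Math. 81 (1959), 766--772.

\bibitem[O1]{O1} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint,
github.com/openai/math (2026).

\bibitem[O2]{O2} OpenAI, \emph{Maximal multipoint Seshadri constants in higher
dimensions}, preprint, github.com/openai/math (2026).

\bibitem[St]{St} R.~Steinberg, \emph{Nagata's example}, in: Algebraic Groups
and Lie Groups, Cambridge Univ. Press, 1997, 375--384.

\bibitem[Xu]{Xu} G.~Xu, \emph{Divisors on the blow up of the projective plane},
Manuscripta Math. 86 (1995), 195--197.

\end{thebibliography}

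\end{document}
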